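# Isospectral Potentials on Spheres of Every Dimension $n\ge 2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the spectrum of a Schrödinger operator on a Riemannian two-sphere need not determine the potential up to isometry. More generally, every $O(n)$-invariant metric on $S^n$, $n\ge2$, that lacks mirror symmetry carries an explicit two-parameter family of pairs of noncongruent isospectral potentials. For analytic invariant data we also prove a converse. The equivariant spectrum determines all potentials up to isometry if and only if the metric is mirror symmetric, and outside a discrete family of hyperplanes a potential has at most one partner. Finally, for the round sphere in a homogeneous magnetic field we obtain noncongruent quartic potentials that are isospectral for every value of Planck's constant.

## 1 Introduction

A basic problem of spectral geometry asks whether the eigenvalues of
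$$H(V)\equiv-\Delta+V$$
on a given closed Riemannian manifold determine the smooth real potential $V$ up to congruence, that is, up to composition with an isometry. Guillemin and Kazhdan [7] proved that they do on negatively curved surfaces with simple length spectrum. Brooks [3] used finite coverings to find counterexamples on other surfaces of higher genus, see also [9]. On spheres, where the problem goes back to Guillemin [6], coverings are not available.

The first isospectral potentials on simply connected closed manifolds are due to Gordon and Schueth [5], see also [11]. Their construction uses actions of tori of rank at least two, and it yields examples on spheres with non-round metrics from dimension seven on. We know of no published example on a sphere of lower dimension. The purpose of this paper is to supply examples in every dimension $n\ge2$, the two-sphere being the case of main interest.

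We equip $M=S^n$ with a metric
$$g=dx^2+f(x)^2d\omega^2,\qquad x\in[0,L],\tag{1.1}$$
where $d\omega^2$ is the unit metric on $S^{n-1}$. The profile $f$ is positive on $(0,L)$. It extends to a smooth function on $\mathbb R$ that is odd about $0$ and $L$, with $f'(0)=-f'(L)=1$. The poles $x=0$ and $x=L$ are denoted by $N$ and $S$. We call $g$ *mirror symmetric* when $f(L-x)=f(x)$.

A *zonal* function is a smooth real $O(n)$-invariant function on $M$. Equivalently, it is a smooth function of $x\in\mathbb R$ that is even about $0$ and $L$. Metrics and zonal functions are called analytic when the corresponding functions on $\mathbb R$ are real-analytic.

Expansion in spherical harmonics on $S^{n-1}$ gives a decomposition $L^2(M)=\bigoplus_{\ell\ge0}\mathcal H_\ell$, where $\ell$ is the degree. For zonal $V$ the operator $H(V)$ preserves each summand. The list of its spectra on $\mathcal H_0,\mathcal H_1,\ldots$ is called the *equivariant spectrum* of $V$. All spectra are counted with multiplicity.

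Our main result is easiest to state for $n=2$. For every profile $f$ and every $\gamma\in\mathbb R$, the potentials
$$\gamma^2f^2+2\gamma f'\qquad\text{and}\qquad\gamma^2f^2-2\gamma f'\tag{1.2}$$
have the same equivariant spectrum. They are noncongruent unless $\gamma=0$ or $g$ is mirror symmetric.

The proof uses second-order Darboux transformations. In one variable these are well known, cf. [1], and first-order intertwiners on curved surfaces were studied in [12]. The new point is that the transformations for the infinitely many $\mathcal H_\ell$ can be chosen so that they all produce the same potential, and so that they combine into one differential operator that is smooth at the poles. In the special case (1.2) the two operators are Witten Laplacians of a moment map, and our factorization is a relative of the deformed Dolbeault complex of [13].

The paper is arranged as follows. In Section 2 we define potentials $V_{\beta,\gamma}$ that generalize (1.2) to all $n\ge2$. Theorem 2.3 states that $V_{\beta,\gamma}$ and $V_{\beta,-\gamma}$ are isospectral, and that they are noncongruent when $\gamma\neq0$ and $g$ has no mirror symmetry.

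Section 3 deals with the converse question for analytic data. Theorem 3.2 shows that mirror symmetry is necessary and sufficient for the equivariant spectrum to determine every zonal potential up to congruence. (For the round metric the zonal inverse problem was treated by Gurarie [8], and we claim no novelty for that case.) Theorem 3.3 shows that, apart from explicit resonant cases, at most two potentials share an equivariant spectrum. Our pairs attain this bound.

In Section 4 we keep the round metric and add a homogeneous magnetic field, which may be arbitrarily weak. Theorem 4.1 gives noncongruent potentials that are isospectral for all $\hbar$. Section 5 contains explicit examples, and two lemmas are proved in Appendix A.

Two limitations should be stated. The pairs of [5] are isospectral for $-\hbar^2\Delta+V$ for all $\hbar$, whereas Theorem 2.3 concerns the single operator $H(V)$. Also, we do not decide the problem for the round sphere without magnetic field.

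## 2 The spectra of $H(V_{\beta,\gamma})$ and $H(V_{\beta,-\gamma})$

Throughout we use the abbreviations
$$\mu\equiv(n-1)/2,\qquad \nu\equiv(n-2)/2,\qquad K\equiv\ell+\nu .$$
The Laplacian $\Delta_\omega$ of $S^{n-1}$ is the sum of the squares of the rotation generators. Hence
$$\Lambda\equiv-\Delta_\omega+\nu^2$$
is a differential operator with smooth coefficients on all of $M$. It acts on $\mathcal H_\ell$ as multiplication by $K^2$.

Let $Y$ be a spherical harmonic of degree $\ell$. An $O(n)$-invariant differential operator acts on $f^{-\mu}\phi(x)Y(\omega)$ through an ordinary differential operator applied to $\phi$, which we call its radial part. The radial part of $H(V)$ is
$$-\partial_x^2+\frac{K^2-\nu^2}{f^2}+R_f+V,\qquad R_f\equiv\frac{(f^\mu)''}{f^\mu}=\mu\frac{f''}{f}+\mu(\mu-1)\frac{f'^2}{f^2}.\tag{2.1}$$

Fix $\beta>-1/\max f^2$ and put
$$F\equiv f\,(1+\beta f^2)^{-1/2}.$$
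Then $F$ is again a profile of the kind described below (1.1), and
$$\frac1{F^2}=\frac1{f^2}+\beta,\qquad \frac{f'^2}{f^2}-\frac{F'^2}{F^2}=\frac{\beta f'^2(2+\beta f^2)}{(1+\beta f^2)^2}.\tag{2.2}$$
For $\gamma\in\mathbb R$ we define
$$V_{\beta,\gamma}\equiv U_\beta+\gamma^2F^2+2\gamma F',\tag{2.3}$$
$$U_\beta\equiv\frac{F''}{2F}-\mu\frac{f''}{f}+\nu^2\,\frac{1-f'^2}{f^2}+\frac14\left(\frac{f'^2}{f^2}-\frac{F'^2}{F^2}\right).\tag{2.4}$$
Each of the four terms in (2.4) is smooth and even about $0$ and $L$; for the last one this follows from (2.2). Thus $V_{\beta,\gamma}$ is a zonal function, and it is analytic when $g$ is.

Next we introduce
$$T_\gamma\equiv H(V_{\beta,\gamma})+\beta\Lambda,\qquad Q_\gamma\equiv T_0+\gamma(2X+\operatorname{div}X)-\gamma^2F^2,\qquad X\equiv F\partial_x .$$
Since $F$ is odd about $0$ and $L$, the vector field $X$ is smooth on $M$. Therefore $T_\gamma$ and $Q_\gamma$ are invariant differential operators with smooth coefficients.

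We have $\mu(\mu-1)=\nu^2-1/4$ and $\operatorname{div}X=F'+2\mu Ff'/f$. Using (2.1)–(2.4), the radial parts of $T_\gamma$ and $Q_\gamma$ are found to be
$$t_\gamma=-\partial_x^2+\frac{K^2}{F^2}+\frac{F''}{2F}-\frac{F'^2}{4F^2}+\gamma^2F^2+2\gamma F',\tag{2.5}$$
$$q_\gamma=t_0+\gamma(2F\partial_x+F')-\gamma^2F^2.\tag{2.6}$$

**Lemma 2.1.** *On the smooth functions in $\mathcal H_\ell$ we have*
$$Q_\gamma T_\gamma=T_{-\gamma}Q_\gamma,\qquad Q_{-\gamma}Q_\gamma=T_\gamma^2-4\gamma^2K^2.\tag{2.7}$$

*Proof.* It suffices to prove these identities for the radial parts on $(0,L)$. For $\kappa=\pm K$ set
$$w_{\kappa,\gamma}\equiv\frac{\kappa}{F}+\frac{F'}{2F}+\gamma F,\qquad a_{\kappa,\gamma}\equiv\partial_x-w_{\kappa,\gamma},\qquad a^\dagger_{\kappa,\gamma}\equiv-\partial_x-w_{\kappa,\gamma}.$$
Omitting indices, we have $a^\dagger a=-\partial_x^2+w^2+w'$ and $aa^\dagger=-\partial_x^2+w^2-w'$, where
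$$w^2=\frac{\kappa^2}{F^2}+\frac{\kappa F'}{F^2}+\frac{F'^2}{4F^2}+\gamma^2F^2+\gamma F'+2\kappa\gamma,\qquad w'=-\frac{\kappa F'}{F^2}+\frac{F''}{2F}-\frac{F'^2}{2F^2}+\gamma F'.$$
Taking the sum gives
$$a^\dagger_{\kappa,\gamma}a_{\kappa,\gamma}=t_\gamma+2\kappa\gamma .\tag{2.8}$$
In the difference the terms $\gamma F'$ cancel. Writing $a_\pm\equiv a_{K,\pm\gamma}$, we therefore get
$$a_\pm^\dagger a_\pm=t_{\pm\gamma}\pm2K\gamma,\qquad a_\pm a_\pm^\dagger=m\pm2K\gamma,$$
with the same operator $m$ for both signs. It follows that $a_+t_\gamma=ma_+$ and $a_-^\dagger m=t_{-\gamma}a_-^\dagger$.

Multiplying out, and using (2.8) with $\gamma=0$, we obtain
$$a_-^\dagger a_+=-\partial_x^2+2\gamma F\partial_x+w_{K,0}'+\gamma F'+w_{K,0}^2-\gamma^2F^2=q_\gamma .$$
This yields $q_\gamma t_\gamma=t_{-\gamma}q_\gamma$. Finally,
$$q_{-\gamma}q_\gamma=a_+^\dagger a_-a_-^\dagger a_+=a_+^\dagger(a_+a_+^\dagger-4K\gamma)a_+=(t_\gamma+2K\gamma)(t_\gamma-2K\gamma).\qquad\square$$

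Let $E_\gamma(\ell,\tau)$ be the space of $u\in\mathcal H_\ell$ satisfying $T_\gamma u=\tau u$. It is the eigenspace of $H(V_{\beta,\gamma})$ in $\mathcal H_\ell$ with eigenvalue $\tau-\beta K^2$, so it is finite-dimensional and consists of smooth functions. By (2.7), $Q_\gamma$ is injective on this space unless $\tau^2=4\gamma^2K^2$. The next lemma, proved in Appendix A, settles the remaining case.

**Lemma 2.2.** *Let $\tau^2=4\gamma^2K^2$. If $K>0$, then $E_\gamma(\ell,\tau)=\{0\}$. If $K=0$, then $E_\gamma(\ell,\tau)$ is one-dimensional.*

We can now prove our main result.

**Theorem 2.3.** *Let $n\ge2$, let $g$ be any metric (1.1), and let $\beta>-1/\max f^2$ and $\gamma\in\mathbb R$. Then $V_{\beta,\gamma}$ and $V_{\beta,-\gamma}$ have the same equivariant spectrum. In particular, $H(V_{\beta,\gamma})$ and $H(V_{\beta,-\gamma})$ are isospectral. If $\gamma\ne0$ and $g$ is not mirror symmetric, the two potentials are not congruent.*

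*Proof.* By Lemma 2.1, $Q_{\pm\gamma}$ maps $E_{\pm\gamma}(\ell,\tau)$ into $E_{\mp\gamma}(\ell,\tau)$, and both compositions equal multiplication by $\tau^2-4\gamma^2K^2$. When this number is nonzero, the two spaces are isomorphic. When it vanishes, they have equal dimension by Lemma 2.2. This proves equality of the equivariant spectra.

For the last assertion, consider the orbit of $N$ under the isometry group of $g$. This group is a compact Lie group containing $O(n)$, so the orbit is a compact $O(n)$-invariant submanifold. Since $O(n)$ acts irreducibly on $T_NM$, the orbit is either finite or equal to $M$. A finite invariant set is contained in $\{N,S\}$. Hence the orbit either equals $\{N\}$ or contains $S$.

An isometry taking $N$ to $S$ maps the distance sphere of radius $x$ about $N$ onto that about $S$. Comparing volumes gives $f(x)=f(L-x)$, which we have excluded. Thus all isometries fix $N$. But
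$$V_{\beta,\gamma}(N)-V_{\beta,-\gamma}(N)=4\gamma F'(0)=4\gamma\neq0,$$
so the potentials are not congruent. $\square$

## 3 The equivariant inverse problem

We now ask how many zonal potentials can share an equivariant spectrum. This spectrum determines the spectrum of $H(V)+\beta\Lambda$ for every $\beta\ge0$, and we extract information from the heat coefficients of this family.

The result is best expressed in the variable
$$s\equiv1/f^2 .$$
For $s_0$ large enough, each value $s>s_0$ is attained at exactly two points of $(0,L)$, one near each pole, and $f'\ne0$ at these points. The values of a function $\psi(x)$ there are denoted by $\psi_N(s)$ and $\psi_S(s)$. Primes continue to denote $x$-derivatives, and $s$-derivatives are written as subscripts. Given zonal potentials $V$ and $\tilde V$, we put
$$\delta\equiv V-\tilde V,\qquad W\equiv R_f+\tfrac12(V+\tilde V),\qquad P\equiv s'^2=4s^3f'^2 .$$
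The following lemma is proved in Appendix A.

**Lemma 3.1.** *If $V$ and $\tilde V$ have the same equivariant spectrum, then on $(s_0,\infty)$ we have*
$$D\equiv\delta_N/\sqrt{P_N}=-\delta_S/\sqrt{P_S},\tag{3.1}$$
$$\big((P_N-P_S)D_s\big)_s=12\,(W_N-W_S)\,D.\tag{3.2}$$

The left-hand side of (3.2) vanishes for a mirror symmetric metric. This leads to a dichotomy.

**Theorem 3.2.** *For an analytic metric (1.1) the following are equivalent.*

(i) *Any two analytic zonal potentials with the same equivariant spectrum are congruent.*

(ii) *The metric is mirror symmetric.*

*Proof.* If (ii) fails, then (i) fails by Theorem 2.3.

Assume (ii), and let $V\ne\tilde V$ be analytic zonal potentials with the same equivariant spectrum. We have $P_N=P_S$ and $(R_f)_N=(R_f)_S$. By (3.1) and analyticity, $\delta$ is odd under $x\mapsto L-x$. Since $D$ is analytic and not identically zero, (3.2) shows in the same way that $V+\tilde V$ is even under this reflection. Hence $\tilde V(x)=V(L-x)$, and the reflection is an isometry. $\square$

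For a general analytic metric we examine (3.2) as $s\to\infty$. Let $c_N$ and $c_S$ be the sectional curvatures at the poles, and define
$$c\equiv c_N-c_S,\qquad\theta(V)\equiv V(N)-V(S)-\tfrac14n(n-2)\,c .$$
Near $N$ we have $f=x-c_Nx^3/6+O(x^5)$, and every even analytic function of $x$ is a convergent power series in $1/s$. In particular,
$$(f'^2)_N=1-c_N/s+O(s^{-2}),\qquad (f''/f)_N=-c_N+O(s^{-1}),$$
so that $(R_f)_N=\mu(\mu-1)s-\mu^2c_N+O(s^{-1})$. The same formulas hold at $S$. Because $\mu^2=n(n-2)/4+1/4$, we get
$$P_N-P_S=-4cs^2+O(s),\qquad W_N-W_S=\tfrac12\big(\theta(V)+\theta(\tilde V)\big)-\tfrac14c+O(s^{-1}).$$

Suppose now that $V\neq\tilde V$ are analytic and have the same equivariant spectrum. Then $\delta_N=b\,s^{-j}(1+O(s^{-1}))$ for some $b\ne0$ and some integer $j\ge0$. Hence
$$D=\tfrac12b\,s^{-j-3/2}\big(1+O(s^{-1})\big).$$
All of these expansions converge and may be differentiated termwise. Dividing (3.2) by $D$ and letting $s\to\infty$ gives
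$$-c\,(2j+1)(2j+3)=6\big(\theta(V)+\theta(\tilde V)\big)-3c,$$
that is,
$$\theta(V)+\theta(\tilde V)=-\tfrac23\,j(j+2)\,c .\tag{3.3}$$

**Theorem 3.3.** *Let $g$ be an analytic metric (1.1), and let $V$ be an analytic zonal potential such that*
$$|\theta(V)|\ne\tfrac13j(j+2)|c|,\qquad j=1,2,\ldots.\tag{3.4}$$
*Then at most one analytic zonal potential $\tilde V\ne V$ has the same equivariant spectrum as $V$.*

*Proof.* Let $\tilde V$ be such a potential. Letting $s\to\infty$ in (3.1) shows that $\delta(S)=-\delta(N)$, so
$$\theta(V)-\theta(\tilde V)=2\delta(N).$$
If $j\ge1$, then $\delta(N)=0$ and $\theta(V)=\theta(\tilde V)$, so that (3.3) contradicts (3.4). Thus $j=0$ and $\delta(N)\ne0$, and (3.3) gives
$$\theta(\tilde V)=-\theta(V)\ne0.\tag{3.5}$$

Suppose $V$ had two distinct partners $V_1$ and $V_2$. By (3.5) we would have $\theta(V_1)=\theta(V_2)\ne0$, and $V_1$ would also satisfy (3.4). Applying (3.5) to the pair $V_1,V_2$ then yields $\theta(V_2)=-\theta(V_1)$, a contradiction. $\square$

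From (2.4) one finds $U_\beta(N)=n(n-2)c_N/4-\beta$, and likewise at $S$. Therefore
$$\theta(V_{\beta,\gamma})=4\gamma .\tag{3.6}$$
For analytic $g$ and all $\gamma$ outside a discrete set, it follows that $V_{\beta,\gamma}$ has exactly one analytic zonal partner, namely $V_{\beta,-\gamma}$.

## 4 A hidden sign symmetry on the round sphere

The round metric is mirror symmetric, so Section 2 gives only congruent pairs for it. In a magnetic field a different mechanism is available.

Let $S^n\subset\mathbb R^{n+1}$ be the unit sphere, $n\ge2$. For a real vector field $v$ and $\hbar>0$, the magnetic Laplacian is
$$\mathcal L_v\equiv(-i\hbar\nabla+v)^*(-i\hbar\nabla+v)=-\hbar^2\Delta-i\hbar(2v\cdot\nabla+\operatorname{div}v)+|v|^2 .$$
We take $v=a$, where $a(y)\equiv Ay$ and $A$ is a real antisymmetric matrix. This is the vector potential of a homogeneous magnetic field in $\mathbb R^{n+1}$.

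Given a real symmetric matrix $B$, let $h(y)\equiv\langle By,y\rangle/2$. Its gradient on the sphere is $By-\langle By,y\rangle y$. We define
$$V_\pm(y)\equiv-|a\pm\nabla h|^2=\langle By,y\rangle^2-|(B\pm A)y|^2 .\tag{4.1}$$
Since $\operatorname{div}a=0$ and $[\Delta,h]=2\nabla h\cdot\nabla+\Delta h$, a gauge transformation gives
$$e^{\mp ih/\hbar}(\mathcal L_a+V_\pm)e^{\pm ih/\hbar}=\mathcal L_{a\pm\nabla h}+V_\pm=-\hbar^2\Delta-2i\hbar\,a\cdot\nabla\mp i\hbar[\Delta,h].\tag{4.2}$$

Let $J$ be the unitary operator that multiplies spherical harmonics of degree $k$ on $S^n$ by $i^k$. On even functions it is the unitary factor of the Funk transform. (For the role of such transforms as intertwiners of $SL(n+1,\mathbb R)$-representations, see [10].) It commutes with $\Delta$ and with the rotation generator $a\cdot\nabla$.

Multiplication by $h$ sends harmonics of degree $k$ to sums of harmonics of degrees $k-2$, $k$ and $k+2$. The middle term drops out of the commutator with $\Delta$, and so
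$$J[\Delta,h]J^{-1}=-[\Delta,h].\tag{4.3}$$

**Theorem 4.1.** *For all $A$, $B$ and $\hbar>0$, the operators $\mathcal L_a+V_+$ and $\mathcal L_a+V_-$ are unitarily equivalent. If $A^2$ is not a multiple of the identity, then $B$ can be chosen so that $V_+$ and $V_-$ are not congruent. For even $n$ this applies to every $A\ne0$.*

*Proof.* The first assertion follows from (4.2) and (4.3).

Assume $A^2$ is not scalar. Then neither $\langle e_1,Ae_2\rangle$ nor $\langle e_1,A^2e_2\rangle$ vanishes identically on the connected analytic manifold of orthonormal pairs $(e_1,e_2)$. Hence there is an orthonormal basis in which
$$A_{12}\,(A^2)_{12}\ne0 .\tag{4.4}$$
In this basis we take $B=\operatorname{diag}(1,2,\ldots,n,-n(n+1)/2)$. This matrix is traceless, has simple spectrum, and is not conjugate to $-B$.

Suppose $V_-(y)=V_+(Oy)$ on the sphere for an orthogonal matrix $O$. Homogenizing (4.1) gives the polynomial identity
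$$\langle By,y\rangle^2-\langle O^TBOy,y\rangle^2=|y|^2\big(|(B-A)y|^2-|(B+A)Oy|^2\big).\tag{4.5}$$
The polynomial $|y|^2$ is irreducible, so it divides one of the two factors of the left-hand side. Taking traces, we obtain $O^TBO=\pm B$. By our choice of $B$ the sign is $+$, and $O$ is diagonal with entries $\pm1$.

The left-hand side of (4.5) therefore vanishes, which means
$$O^T\big(B^2-A^2+[B,A]\big)O=B^2-A^2-[B,A].$$
The $(1,2)$ entries give $|(A^2)_{12}+A_{12}|=|(A^2)_{12}-A_{12}|$, contradicting (4.4).

Finally, for even $n$ the matrix $A$ is singular, so $A^2$ is scalar only when $A=0$. $\square$

## 5 Special cases

For $\beta=0$ we have $F=f$, and (2.4) reduces to
$$U_0=\frac{n-2}{4(n-1)}\operatorname{Scal}_g .$$
In this case Theorem 2.3 says that the two functions (1.2) are isospectral perturbations of the conformal Laplacian, in every dimension.

Now let $n=2$ and $\beta=0$, so that $U_0=0$. Let $z$ be a primitive of $f$. Then $V_{0,\gamma}=\gamma^2|\nabla z|^2+\gamma\Delta z$ and
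$$e^{-\gamma z}H(V_{0,\gamma})e^{\gamma z}=-\Delta-2\gamma\nabla z\cdot\nabla .$$
Hence the weighted Laplacians with weights $e^{2\gamma z}$ and $e^{-2\gamma z}$ are isospectral for all $\gamma$.

Using $z$ as a coordinate gives an example with polynomial data:
$$g=\frac{dz^2}{p(z)}+p(z)\,d\varphi^2,\qquad p(z)=(1-z^2)\big(1+\varepsilon z(1-z^2)\big),\qquad z\in[-1,1],$$
$$V_{0,\pm\gamma}=\gamma^2p\pm\gamma p_z .$$
For $0<|\varepsilon|\le1$ this is an analytic metric with curvatures $1+4\varepsilon$ and $1-4\varepsilon$ at the poles, so it is not mirror symmetric. The two potentials are isospectral and noncongruent for all $\gamma\ne0$. By Theorem 3.3 and (3.6), no third analytic zonal potential has their equivariant spectrum, provided $|\gamma|\ne2j(j+2)|\varepsilon|/3$ for all $j\ge1$.

In this example
$$\int_M\big(V_{0,\gamma}^3-V_{0,-\gamma}^3\big)\,d\mathrm{vol}=4\pi\gamma^3\int_{-1}^1p_z^3\,dz=4\pi\gamma^3\Big(-\frac{128}{35}\varepsilon+O(\varepsilon^3)\Big).$$
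Thus the spectrum of $H(V)$ on a two-sphere does not even determine the distribution of the values of $V$. The semiclassical limit of the heat trace does determine this distribution, so for small $\varepsilon\neq0$ these pairs are not isospectral for all $\hbar$.

The asymmetry needed in Theorem 2.3 can be very slight. One may take $f(x)=\sin x+\eta(x)$, with $\eta\not\equiv0$ arbitrarily $C^\infty$-small and supported in an arbitrarily short interval near $0$. The theorem also applies to the Zoll metrics
$$\big(1+\rho(\cos r)\big)^2dr^2+\sin^2r\,d\varphi^2,$$
where $\rho\not\equiv0$ is smooth and odd, with $|\rho|<1$ and $\rho(1)=0$, cf. [2, Chapter 4]. Consequently, periodicity of the geodesic flow does not suffice for the spectrum to determine the potential.

Lastly, an explicit instance of Theorem 4.1 on the round two-sphere is given by $Ay=\varepsilon\,(1,1,1)\times y$ with $\varepsilon\ne0$, and $B=\operatorname{diag}(1,2,-3)$.

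## A Proofs of Lemmas 2.2 and 3.1

*Proof of Lemma 2.2.* Choose $\kappa=\pm K$ such that $\tau+2\kappa\gamma=0$. Let $u\in E_\gamma(\ell,\tau)$, which we may take to be real. For a real spherical harmonic $Y$ of degree $\ell$, put
$$v(x)\equiv\int_{S^{n-1}}u(x,\omega)Y(\omega)\,d\omega,\qquad\phi\equiv f^\mu v .$$
The function $v$ is smooth on $[0,L]$, and it vanishes at both endpoints when $\ell\ge1$. Write $a=a_{\kappa,\gamma}$ and $w=w_{\kappa,\gamma}$. By (2.8) we have $a^\dagger a\phi=0$. Multiplying by $\phi$ and integrating by parts, we get
$$\int_\epsilon^{L-\epsilon}(a\phi)^2dx=\big[\phi\,a\phi\big]_\epsilon^{L-\epsilon},\qquad \phi\,a\phi=f^{n-1}\Big(vv'+v^2\big(\mu f'/f-w\big)\Big).$$

We claim that the boundary terms tend to $0$ as $\epsilon\downarrow0$. Since $\mu f'/f-w=O(1/f)$, this is clear for $n\ge3$. It also holds for $n=2$ and $\ell\ge1$, because $v$ then vanishes at the endpoints. For $n=2$ and $\ell=0$ we have $\kappa=0$, and
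$$\mu f'/f-w=\frac{\beta ff'}{2(1+\beta f^2)}-\gamma F$$
is bounded. This proves the claim.

It follows that $a\phi=0$, so $v$ is a constant multiple of
$$f^{-\mu}F^{1/2}\exp\int_{L/2}^x\Big(\frac\kappa F+\gamma F\Big)dx.\tag{A.1}$$
This function is of exact order $x^{\kappa-\nu}$ at $0$ and $(L-x)^{-\kappa-\nu}$ at $L$. For $K>0$ it is unbounded at one of the endpoints. Then $v=0$ for every $Y$, and so $u=0$.

For $K=0$ we have $n=2$ and $\ell=0$. In this case (A.1) equals $(1+\beta f^2)^{-1/4}\exp(\gamma\int_{L/2}^xF\,dx)$, which is a smooth zonal function. By (2.8) it is annihilated by $T_\gamma$, so it spans $E_\gamma(0,0)$. $\square$

*Proof of Lemma 3.1.* We use the standard heat expansion on a closed $n$-manifold [4]:
$$\operatorname{Tr}e^{-t(-\Delta+q)}=(4\pi t)^{-n/2}\big(\alpha_0+\alpha_1t+\alpha_2t^2+O(t^3)\big),$$
$$\alpha_1=\int\big(\tfrac16\operatorname{Scal}-q\big)\,d\mathrm{vol},\qquad \alpha_2=\int\big(\tfrac12q^2-\tfrac16q\operatorname{Scal}\big)\,d\mathrm{vol}+\alpha_2^0,$$
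where $\alpha_0$ and $\alpha_2^0$ depend only on the metric.

For $\beta\ge0$, consider the smooth metric $g_\beta\equiv dx^2+F^2d\omega^2$ (a Cheeger deformation of $g$). Multiplication by the smooth positive function $(f/F)^\mu$ is unitary from $L^2(M,g)$ to $L^2(M,g_\beta)$. Comparing radial parts via (2.1) and (2.2), we see that it transforms $H(V)+\beta\Lambda$ into
$$-\Delta_{g_\beta}+V+C,\qquad C\equiv R_f-R_F+\beta\nu^2 .$$
By (2.2), $C$ is a smooth zonal function. Our assumption implies that this operator has the same spectrum for $V$ and $\tilde V$. Equality of $\alpha_1$ and $\alpha_2$ then yields, for all $\beta\ge0$,
$$\int_0^L\delta\,F^{2\mu}dx=0,\tag{A.2}$$
$$\int_0^L\delta\,\big(W+\beta\nu^2-R_F-\tfrac16\operatorname{Scal}_{g_\beta}\big)F^{2\mu}dx=0.\tag{A.3}$$

We first exploit (A.2). Expanding $F^{2\mu}=f^{2\mu}(1+\beta f^2)^{-\mu}$ in powers of $\beta$ shows that $\delta f^{2\mu}$ is orthogonal to all polynomials in $f^2$, hence to all continuous functions of $f^2$. Apply this to $\chi(f^2)\min(k,f^{-2\mu})$ and let $k\to\infty$. By dominated convergence,
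$$\int_0^L\delta\,\chi(f^2)\,dx=0,\qquad\chi\in C([0,\max f^2]).\tag{A.4}$$
On each of the two polar branches we have $|dx|=ds/\sqrt P$. Choosing $\chi$ supported in $(0,1/s_0)$, we obtain (3.1).

We turn to (A.3). The scalar curvature is
$$\operatorname{Scal}_{g_\beta}=-4\mu\frac{F''}F+2\mu(2\mu-1)\frac{1-F'^2}{F^2},$$
whence
$$R_F+\tfrac16\operatorname{Scal}_{g_\beta}=\frac\mu3\Big(\frac{F''}F+(\mu-2)\frac{F'^2}{F^2}\Big)+\frac{\mu(2\mu-1)}{3F^2}.$$
Both $\beta\nu^2F^{2\mu}$ and $(2\mu-1)F^{2\mu-2}$ are continuous functions of $f^2$. (They vanish identically for $n=2$.) By (A.4), they do not contribute to (A.3).

For the remaining terms we write $F=(s+\beta)^{-1/2}$ and $G(s)=(s+\beta)^{-\mu}=F^{2\mu}$. Then
$$\frac\mu3\Big(\frac{F''}F+(\mu-2)\frac{F'^2}{F^2}\Big)G=\frac\mu3\Big(-\frac{s''}{2(s+\beta)}+\frac{(\mu+1)s'^2}{4(s+\beta)^2}\Big)G=\frac{s''}6G_s+\frac{s'^2}{12}G_{ss}.$$
Thus (A.3) states that the linear functional
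$$I[G]\equiv\int_0^L\delta\,\Big(WG-\frac{s''}6G_s-\frac{s'^2}{12}G_{ss}\Big)dx$$
vanishes on $G=(s+\beta)^{-\mu}$ for all $\beta\ge0$.

Now $W=O(s)$, $s''=O(s^2)$ and $s'^2=O(s^3)$. Therefore
$$\chi\mapsto I\big[s^{-\mu-1}\chi(1/s)\big]$$
is a continuous functional on $C^2([0,\max f^2])$. Since $I$ vanishes on $(s+\beta)^{-\mu}-s^{-\mu}$, this functional vanishes on
$$\chi_\beta(\xi)=\frac{(1+\beta\xi)^{-\mu}-1}{\xi}=\sum_{j=1}^\infty\binom{-\mu}{j}\beta^j\xi^{j-1}.$$
For small $\beta$ the series converges in $C^2$, and none of the binomial coefficients is zero. Hence the functional vanishes on all polynomials, and by density it vanishes identically.

In particular, $I[G]=0$ for all $G\in C_0^\infty((s_0,\infty))$. On each branch we have $s'^2=P$ and $s''=P_s/2$. Using (3.1), we arrive at
$$\int_{s_0}^\infty D\,\Big((W_N-W_S)\,G-\frac1{12}\big((P_N-P_S)G_s\big)_s\Big)ds=0 .$$
Two integrations by parts give (3.2). $\square$
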